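# Teardrop Neighborhoods by Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hughes, Taylor, Weinberger and Williams that the space of stratified neighborhoods of a closed manifold $B$ is homotopy equivalent to the space of manifold approximate fibrations over $B\times\mathbb R$. Engulfing provides a homeomorphism which roughly doubles heights near $B$, and its rescaled iterates converge to a manifold approximate fibration. This one limit gives both existence and uniqueness, with any number of parameters.

## 1. Introduction

Why should a neighborhood of a stratum have an essentially unique radial structure? For smooth submanifolds the reason is dilation. If $f$ compares two tubular neighborhoods, then $\lambda f(v/\lambda)$ converges to a linear map as $\lambda\to\infty$, and it does so uniformly in compact families. In the topological category there are no derivatives, and neighborhoods need not be bundles. What survives is the theorem of Hughes, Taylor, Weinberger and Williams [8]: in a space with two strata, the neighborhoods of the lower stratum $B$ are classified by manifold approximate fibrations (MAFs) over $B\times\mathbb R$. We shall prove this theorem by a dilation argument.

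The proof in [8] handles existence and uniqueness by different means. Existence comes from a parametrized and localized form of the sucking theorem of Chapman [2] and Hughes [4]. Uniqueness comes from a localized form of the local connectivity of spaces of MAFs, together with a comparison between MAFs over a line and over a half-line. Sucking also underlies the case where $B$ is a point [7] and the extensions to more strata [5], [6].

Here these results are replaced by a geometric series. Near $B$, choose a retraction $r$ and a height function $h$ which is infinite exactly on $B$. If $h$ grows slowly enough, engulfing yields a homeomorphism $\zeta$ which doubles $h$ up to a bounded error and hardly changes $r$. Then
$$\hat c=\lim_{l\to\infty}\,(r\zeta^l,\;2^{-l}h\zeta^l)$$
exists. It is a MAF, because the rescaling divides the errors in lifting homotopies. Moreover, the limit is unaffected by bounded changes in $h$. The same process therefore contracts a whole family of teardrop structures to the single structure $\hat c$. The construction of $\zeta$ takes place in one space, without parameters.

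Three geometric results are quoted. The first is Chapman's engulfing lemma (6.1), which pushes one level of a manifold past another. The second is the Kirby–Siebenmann criterion for a submersion to be a bundle (7.1). The third is Hughes's straightening theorem (4.2). This last is a substantial theorem, related to sucking. As in [8], it is needed to see that the teardrop of a family is locally trivial, so that the classifying map is defined. It plays no part in showing that this map is an equivalence. No result of [8] is assumed.

Several ideas are borrowed. The limit is Tate's construction of canonical heights (see [1]), although we know of no earlier use of it to produce approximate fibrations. Stacking engulfing moves is a standard technique of [2] and [4], and isotopies which compress neighborhoods are the basis of Siebenmann's theory [13]. Chapman's wrapping up (see [7, Ch. 17]) produces a covering translation from a MAF, whereas we go in the opposite direction. The use of the homotopy link as a model for a neighborhood follows Quinn [12]. Sections 3 and 4 reprove facts from [8, §§3–5], and Steps 1 and 3 of §5 are versions of [8, Lemmas 6.6 and 7.3].

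## 2. Definitions and the theorems to be proved

Manifolds are topological, separable metric and without boundary. Throughout, $B$ is a closed manifold with a fixed metric, and $n\ge5$. The definitions are those of [8], except that we use the exponential to replace $\mathbb R$ by $(0,\infty)$. A point of $B\times(0,\infty]$ has a *position* in $B$ and a *height*. Positive scalars and homeomorphisms of $(0,\infty)$ act on the height, and $B\times(0,\infty)$ has the maximum metric. We write f.p. for fibre preserving.

A *lifting problem* for $p:E\to A$ consists of maps $f:Z\to E$ and $F:Z\times I\to A$ with $F_0=pf$. For us $E$ and $A$ are metrizable, so by passing to the universal problem we may take $Z$ metrizable. An *$\varepsilon$-solution* is a homotopy $\tilde F$ starting at $f$ with $d(p\tilde F,F)<\varepsilon$. The map $p$ is an *$\varepsilon$-fibration over* $A'\subseteq A$ if every problem with $F(Z\times I)\subseteq A'$ has an $\varepsilon$-solution.

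The map $p$ is an *approximate fibration* if every problem has a *controlled solution*. This is a continuous family of homotopies $\tilde F^v$, $0\le v<1$, all starting at $f$, such that $p\tilde F^v$ extends continuously to $v=1$ by $F$. A *MAF* is a proper approximate fibration between manifolds. A proper map between manifolds is a MAF provided that problems with $Z$ compact have $\varepsilon$-solutions for all $\varepsilon>0$ ([3], [9, §12]).

Let $X$ contain $B$. The *homotopy link* $\mathcal H(X)$ is the space of paths $\omega:I\to X$ with $\omega^{-1}(B)=\{0\}$, and $q:\mathcal H(X)\to B$ is evaluation at $0$. The fibres of $q$ are the *local holinks*. We call $B$ *forward tame* if the points $x$ of some neighborhood of $B$ can be continuously assigned paths $\sigma_x$ ending at $x$, with $\sigma_x$ constant for $x\in B$ and $\sigma_x\in\mathcal H(X)$ otherwise. The pair $(X,B)$ is a *manifold stratified pair* if $X$ is a locally compact separable metric space, $X\setminus B$ is a manifold, $B$ is forward tame, and $q$ is a Hurewicz fibration with finitely dominated fibres.

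Let $A$ be a compact metric space, such as $B$ or $B\times\Delta^k$. A *collapse* on a space $X\supseteq A$ is a map $c=(r,h):X\to A\times(0,\infty]$ with $c(a)=(a,\infty)$ on $A$ and $h<\infty$ elsewhere. The *teardrop* of $p:M\to A\times(0,\infty)$ is the set $M\sqcup A$, with the coarsest topology in which $M$ is an open subspace and $p$ extends to a collapse.

A $k$-simplex of $\operatorname{MAF}^n(B\times\mathbb R)$ is a bundle $M\to\Delta^k$ of $n$-manifolds with a proper f.p. map $p:M\to B\times(0,\infty)\times\Delta^k$ whose slices $p_t$ are MAFs.

A $k$-simplex of $\operatorname{SN}^n(B)$ is a locally compact separable metric space $X$ over $\Delta^k$, containing $B\times\Delta^k$, such that:

1. the complement of $B$ in each fibre $X_t$ is an $n$-manifold;
2. the conditions on forward tameness and on $q$ hold for $(X,B\times\Delta^k)$ when only paths lying in single fibres $X_t$ are allowed;
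3. $B\times\Delta^k$ has a *trivial neighborhood*, that is, an open neighborhood f.p. homeomorphic rel $B\times\Delta^k$ to a product $Y\times\Delta^k$.

In [8] and [9] these spaces carry embeddings of small capacity in Hilbert space, so that the simplices form sets. Such embeddings extend from subcomplexes, and we suppress them. A simplicial map is a *homotopy equivalence* if its realization is one.

The following three theorems are those of [8]. The third is the main one.

**Theorem 2.1 (Existence).** *Let $X$ be a Hausdorff space containing $B$, with $X\setminus B$ an $n$-manifold. Then $(X,B)$ is a manifold stratified pair exactly when some open neighborhood of $B$ is the teardrop of a MAF over $B\times\mathbb R$.*

**Theorem 2.2 (Classification of germs).** *Controlled homeomorphism classes of MAFs from $n$-manifolds to $B\times\mathbb R$ correspond bijectively, through their teardrops, to germs at $B$ of manifold stratified pairs with $n$-dimensional top stratum, taken up to homeomorphism rel $B$.*

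**Theorem 2.3 (Higher classification).** *Taking teardrops gives a simplicial map*
$$\Psi:\operatorname{MAF}^n(B\times\mathbb R)\longrightarrow\operatorname{SN}^n(B),$$
*and $\Psi$ is a homotopy equivalence.*

## 3. From approximate fibrations to stratified pairs

This section shows that the teardrop of a MAF is a manifold stratified pair. Each required property is obtained by writing down a homotopy in $B\times(0,\infty)$ and lifting it with an error which vanishes at infinite height.

**Lemma 3.1.** *Let $A$ be a compact metric space.*

(i) *If $M$ is a locally compact separable metric space and $p:M\to A\times(0,\infty)$ is proper, then the teardrop is locally compact, separable and metrizable, and its collapse is proper.*

(ii) *If $X$ is metrizable and $c:X\to A\times(0,\infty]$ is a proper collapse, then $X$ is the teardrop of $c|X\setminus A$.*

*Proof.* (i) In an open cover of $\{h\ge a\}$, finitely many members cover $A$. They then cover $\{h>b\}$ for some finite $b$, and what remains is compact. So the collapse is proper and the teardrop is locally compact. It is also Hausdorff and second countable.

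(ii) The map $c$ is closed, so the preimages of neighborhoods of $(a,\infty)$ form a neighborhood basis at $a\in A$. ∎

Thus a sequence converges to $a\in A$ exactly when its collapse converges to $(a,\infty)$. This is how continuity will be checked along the lower stratum.

**Lemma 3.2.** *Let $p:M\to E$ be an approximate fibration of metric spaces, let $Z$ be metrizable, and let $J=[0,1]$ or $[0,1)$. Suppose given maps $f:Z\to M$, $F:Z\times J\to E$ with $F_0=pf$, and $\varepsilon:Z\times J\to(0,\infty)$. Then there is $\tilde F:Z\times J\to M$ with $\tilde F_0=f$ and $d(p\tilde F,F)<\varepsilon$ pointwise.*

*Proof.* For $J=[0,1]$, take a controlled solution $\tilde F^v$. Locally on $Z\times J$ the inequality holds for all $v$ near enough to $1$. A partition of unity gives a continuous choice of $v$.

For $J=[0,1)$, apply the first case to the homotopy $((z,w),s)\mapsto F(z,\min(s,w))$ on $(Z\times J)\times I$, with error $\varepsilon(z,w)$. Then restrict to $s=w$. ∎

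We shall also use *truncation*. Let $\omega_z$ be a continuous family of paths starting in an open set $O$, with $z$ in a metrizable space. A partition of unity gives a continuous $\kappa(z)\in(0,1]$ with $\omega_z[0,\kappa(z)]\subseteq O$. We can take $\kappa=1$ on any closed set of parameters whose paths already lie in $O$. The truncated paths $u\mapsto\omega_z(\kappa(z)u)$ are joined to the original ones by letting $\kappa$ increase linearly to $1$.

**Proposition 3.3.** *The teardrop $X$ of a MAF $p=(r,h):M\to B\times(0,\infty)$ is a manifold stratified pair.*

*Proof.* Lemma 3.1 gives the point-set conditions.

*Forward tameness.* For $x\in M$, lift the path $u\mapsto(r(x),h(x)/u)$, $0<u\le1$, continuously in $x$. Start from $x$ at $u=1$ and allow an error less than $u/h(x)$. Call the lift $\sigma_x$. It extends continuously by $\sigma_x(0)=r(x)$, and by constant paths for $x\in B$.

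*The fibration property.* Let $(f,F)$ be a lifting problem for $q$. Put $\beta(z,w)=F(z,w)$ for $0\le w\le1$, and $\beta(z,w)=r(f(z)(-w))$ for $-1\le w\le0$. On $(Z\times(0,1])\times I$ consider the homotopy
$$((z,u),s)\longmapsto\big(\beta(z,s-u),\;h(f(z)(u))\big).$$
It starts at $p(f(z)(u))$. Lift it, starting at $f(z)(u)$, with error less than $u$. The lift extends continuously to $u=0$ by $F(z,s)$. Regarded as a family of paths in $u$, it solves the problem.

*Finite domination.* Let $O\cong\mathbb R^i$ be a chart of $B$ with origin $b$, and put $V=p^{-1}(O\times(0,\infty))$. For $x\in V$, lift $u\mapsto(u\,r(x),h(x)/u)$ as above, with error also small enough to remain in $V$. We obtain paths $\rho_x\in q^{-1}(b)$ ending at $x$, which tend to the constant path as $x\to b$.

Truncate each $\omega\in q^{-1}(b)$ to a path $\omega'$ in $V\cup O$. For $0<v\le1$, form the path which runs through $\rho_{\omega'(v)}$ during $[0,v]$ and agrees with $\omega'$ on $[v,1]$. This gives a homotopy from $\omega'$, at $v=0$, to $\rho_{\omega'(1)}$. Hence $V$ dominates $q^{-1}(b)$.

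Finally, a sufficiently close lift of a contraction of $O\times(0,\infty)$ deforms $V$ into a compact subset of itself. Since the manifold $V$ has the homotopy type of a CW complex, it is finitely dominated. ∎

## 4. Families of stratified neighborhoods

We now check that $\Psi$ is defined, and establish two facts about $\operatorname{SN}^n(B)$. The first lets us construct homotopies as open subsets of products. The second reduces a family to a single space.

**Lemma 4.1.** (i) *An open neighborhood $O$ of $B\times\Delta^k$ in a $k$-simplex $X$ of $\operatorname{SN}^n(B)$ is again a $k$-simplex.*

(ii) *Let $X\supseteq B$ be locally compact separable metric, with $X\setminus B$ a manifold. If $(O,B)$ is a manifold stratified pair for some open neighborhood $O$ of $B$, then so is $(X,B)$.*

*Proof.* In both cases truncation shows that the local holinks of $O$ and $X$ are homotopy equivalent.

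(i) By compactness of $\Delta^k$ and $I$, the trivial neighborhood and the neighborhood in the definition of forward tameness can be shrunk to work in $O$. A lifting problem for $\mathcal H(O)$ can be solved in $\mathcal H(X)$, and the solution can be truncated into $O$ without changing it on $Z\times0$.

(ii) Only the fibration property remains. Given a problem $(f,F)$, truncate $f(z)$ at $\kappa=\kappa(z)$, and let $G$ solve the resulting problem in $\mathcal H(O)$. Define $\tilde F(z,s)(\kappa u)=G(z,s(1-u))(u)$ for $u\in I$, and let $\tilde F(z,s)$ agree with $f(z)$ on $[\kappa,1]$. ∎

**Theorem 4.2 (Straightening; [4], [9, Theorem 14.1]).** *Let $M$ be an $n$-manifold and $p:M\times\Delta^k\to B\times\mathbb R\times\Delta^k$ a proper f.p. map whose slices are MAFs. For each open cover $\mathcal U$ of $B\times\mathbb R$ there is a f.p. homeomorphism $\varphi$ of $M\times\Delta^k$ such that every $p_t\varphi_t$ is $\mathcal U$-close to $p_0$.*

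**Corollary 4.3.** *The teardrop of a simplex of $\operatorname{MAF}^n(B\times\mathbb R)$ is a simplex of $\operatorname{SN}^n(B)$.*

*Proof.* Trivialize the bundle over $\Delta^k$. Apply 4.2 with a cover of $B\times(0,\infty)$ by sets whose diameters are less than $1$ and tend to $0$ as their heights tend to $\infty$. Then $\varphi$ extends, by the identity on $B\times\Delta^k$, to a f.p. homeomorphism from $X_0\times\Delta^k$ to the teardrop of $p$. Here $X_0$ is the teardrop of $p_0$. By 3.3, $X_0\times\Delta^k$ is a degenerate simplex on a vertex of $\operatorname{SN}^n(B)$. ∎

If $K$ is a finite ordered simplicial complex, a simplicial map $K\to\operatorname{SN}^n(B)$ amounts to a space $X$ over $K$ whose restriction to each simplex belongs to $\operatorname{SN}^n(B)$.

**Lemma 4.4.** *If $K$ is collapsible, then $B\times K$ has a trivial neighborhood $Y\times K$ in $X$, where $(Y,B)$ is a manifold stratified pair.*

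*Proof.* Build $K$ from a vertex by attaching simplices $\Delta$ along horns $\Lambda$. Suppose that $\phi_t:Y\to X_t$ trivializes a neighborhood over the part already built, and that $\psi_t:Y'\to X_t$ does so over $\Delta$. Shrink $Y$ so that $\phi_t(Y)\subseteq\psi_t(Y')$ for $t\in\Lambda$. If $\rho:\Delta\to\Lambda$ is a retraction, the formula $\phi_t=\psi_t\psi_{\rho(t)}^{-1}\phi_{\rho(t)}$ extends $\phi$ over $\Delta$. The last assertion follows from 4.1(i) at the initial vertex. ∎

## 5. Lifting homotopies near the lower stratum

This section contains the homotopy theory. We show that a collapse has very good lifting properties once its heights are made to grow slowly enough. A homotopy is lifted exactly to the homotopy link and then evaluated back into the top stratum. Finite domination keeps the result from coming too close to $B$.

**Proposition 5.1.** *Let $(Y,B)$ be a manifold stratified pair. Let $c_t$ be a continuous family of collapses on $Y$, indexed by a compact metric space $L$, possibly empty. Let $\delta_1,\delta_2,\dots$ be positive numbers. Then there are a compact neighborhood $N$ of $B$, a collapse $c=(r,h)$ on $N$ with $\{h\ge1\}\subseteq\operatorname{int}N$, and an increasing homeomorphism $\gamma$ of $(0,\infty)$ such that, for each $j\ge1$:*

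(i) *$c|N\setminus B$ is a $\delta_j$-fibration over $B\times[j,\infty)$;*

(ii) *$d(\gamma c_t(x),c(x))<\delta_j$ whenever $j\le h(x)<\infty$ and $t\in L$.*

*Proof.* Write $\mathcal H=\mathcal H(Y)$.

*Step 1. There is a deformation $D^v$ of $\mathcal H$ over $B$, with $D^0=\mathrm{id}$, such that $D^1(\mathcal H)$ lies in a compact set $\mathcal C$.*

Over a closed coordinate disc, $q$ is fibre homotopy equivalent to a product with finitely dominated fibre. So this part of $\mathcal H$ deforms fibrewise into a compact set. Damp the deformation by a function on $B$ which is $1$ on a smaller disc and $0$ near the boundary, and extend by the identity. Finitely many of the smaller discs cover $B$. Compose the corresponding deformations. This works because each of them preserves fibres and takes compact sets to compact sets.

*Step 2. Evaluation.* Let the paths $\sigma_x$ be defined on a compact neighborhood $N$, and set
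$$c(x)=(r(x),h(x))=\big(\sigma_x(0),\;1/\operatorname{diam}\sigma_x\big).$$
For $\omega\in\mathcal H$ and $a>0$, let $g(\omega,a)=\omega(u)$, where $u$ is the largest number in $I$ with
$$\operatorname{diam}\omega[0,u]\le(2-u)/a.$$
The left side is nondecreasing in $u$ and vanishes at $0$, while the right side is positive and strictly decreasing. So $u$ is positive and continuous in $(\omega,a)$. We have
$$g(\omega,a)\notin B,\qquad d(g(\omega,a),\omega(0))\le2/a,\qquad g(\sigma_x,h(x))=x.$$

Fix $a_0$ so large that $\{h\ge a_0\}$ and the closed $2/a_0$-neighborhood of $B$ lie in $\operatorname{int}N$. Let $S$ be the union of $\mathcal C\times[a_0,\infty)$ and the set of all $(D^v\sigma_x,h(x))$ with $v\in I$ and $a_0\le h(x)<\infty$. The projection $S\to[a_0,\infty)$ is proper.

*Step 3. Changing heights.* Let $R$ consist of the following pairs of points in $B\times(0,\infty)$:
$$\{(\omega(0),a),\;cg(\omega,a)\}\ \text{ for }(\omega,a)\in S,\qquad\{c(x),\;c_t(x)\}\ \text{ for }x\in N\setminus B,\ t\in L.$$
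Along any sequence in $R$ for which one height tends to $\infty$, the other does too, and the distance between the positions tends to $0$. Indeed, for pairs of the first kind, $a\to\infty$ forces $g(\omega,a)$ to approach $\omega(0)$ uniformly. If instead $a$ stays bounded, then $(\omega,a)$ stays in a compact set, on which $hg$ is bounded. For pairs of the second kind, compactness of $N\times L$ shows that either height tends to $\infty$ exactly when $x$ approaches $B$, and the positions then approach each other.

Choose $0<y_0<y_1<\cdots\to\infty$ with $y_1<1$, increasing so slowly that $y_{i+1}-y_{i-1}<\delta_j$ whenever $y_{i+1}\ge j$. By the preceding paragraph we can choose $a_0<a_1<\cdots\to\infty$ inductively with the following property. For $i\ge1$, a pair in $R$ with one height at least $a_i$ has both heights greater than $a_{i-1}$, and has positions less than $y_{i+1}-y_{i-1}$ apart.

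Take $\gamma$ with $\gamma(a_i)=y_i$. If the larger height of a pair lies in $[a_i,a_{i+1})$ with $i\ge1$, then its images under $\gamma$ are less than $y_{i+1}-y_{i-1}$ apart. Hence:

$(*)$ *After $\gamma$ is applied, the two points of a pair in $R$ are less than $\delta_j$ apart whenever one of them has height at least $j$.*

Replace $c$ by $\gamma c$, and $g(\omega,a)$ by $g(\omega,\gamma^{-1}a)$. Then $\{h\ge1\}\subseteq\operatorname{int}N$, and (ii) holds.

*Step 4. Lifting.* Let $f:Z\to N\setminus B$ and $F=(F',F''):Z\times I\to B\times[j,\infty)$ be a lifting problem for $c$. Lift $F'$ to $G:Z\times I\to\mathcal H$ with $G(z,0)=\sigma_{f(z)}$, and put
$$\Phi(z,s,v)=g\big(D^vG(z,s),\,F''(z,s)\big)\in N\setminus B.$$
Then $\Phi(z,0,0)=f(z)$. By $(*)$, the inequality
$$d\big(c\Phi(z,s,v),F(z,s)\big)<\delta_j$$
holds if $s=0$, and also if $v=1$. Since $I$ is compact, it holds for all $v$ when $(z,s)$ lies in some neighborhood of $Z\times0$. Choose a map $v:Z\times I\to I$ which is $0$ on $Z\times0$ and $1$ outside that neighborhood. Then $\Phi(z,s,v(z,s))$ is a $\delta_j$-solution. ∎

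## 6. The limiting collapse

We now construct the homeomorphism $\zeta$ and pass to the limit. The geometric input is the following controlled form of Stallings's engulfing.

**Lemma 6.1 (Engulfing; Chapman [2, §3]).** *Let $\Sigma$ be a compact polyhedron, let $a<b<b'<a'$, and let $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose that $M$ is an $n$-manifold and that $(r,h):M\to\Sigma\times\mathbb R$ is a proper map which is a $\delta$-fibration over $\Sigma\times[a,a']$. Then $M$ has an isotopy $\tau^u$, $u\in I$, with $\tau^0=\mathrm{id}$ and with compact support in $\{a<h<a'\}$, such that*
$$d(r\tau^u,r)<\varepsilon,\qquad\tau^1\{h\ge b\}\subseteq\{h>b'\}.$$

By reparametrization, the choice of the four levels is immaterial, and any open interval may replace $\mathbb R$. The next lemma is needed only because $B$ may not be triangulable.

**Lemma 6.2.** *Lemma 6.1 holds with $B$ in place of $\Sigma$.*

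*Proof.* Take the levels to be $-3,0,1,6$. Write $2=\phi_1+\dots+\phi_m$, where $\phi_k\ge0$ is supported in a coordinate disc $Q_k\subseteq B$. Put $\eta=1/(2m)$ and $\psi_k=\phi_1+\dots+\phi_k-k\eta$. Since $\psi_0=0$ and $\psi_m>1$, it suffices to carry each $\{h\ge\psi_{k-1}r\}$ into $\{h\ge\psi_kr\}$ while changing $r$ by less than $\varepsilon/m$. Subtract $\psi_{k-1}r$ from $h$. The task is now to carry $\{h\ge0\}$ into $\{h\ge\phi_kr-\eta\}$, with support in $\{-2<h<3\}$.

The boundary $\Sigma$ of the box $Q_k\times[-1,0]$ is a sphere. Choose a bicollar $\Sigma\times\mathbb R\subseteq B\times(-2,3)$, positive side outward, whose lines have diameter less than $\frac12\min(\eta,\varepsilon/m)$. Then modify it by stretching the heights in $[0,3]$ until the box together with $\Sigma\times[0,1]$ contains $Q_k\times[-1,2]$.

Apply 6.1 to the part of $M$ over the bicollar, with levels $-1,0,1,2$, and extend the isotopy by the identity. If the tracks are kept close enough to the lines, then along each track $r$ varies by less than $\varepsilon/m$ and $\min(h,0)$ by less than $\eta$. A point with $h\ge0$ does not lie over the interior of the box. It is therefore carried to a point which has $h>-\eta$ and does not lie over $Q_k\times[-1,2]$. Such a point has $h\ge\phi_kr-\eta$. The bicollars were chosen independently of $M$, so a single $\delta$ serves. ∎

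**Notation 6.3.** Let $(Y,B)$ and $c_t$ be as in 5.1, with $\dim(Y\setminus B)=n$. Choose $\delta_j<1/j$ so that, for $j\ge3$, the number $\delta_{j-1}$ works in 6.2 for the levels $j-1,j,j+1,j+2$ in $(1,\infty)$ and for $\varepsilon=2^{-j}$. Let $N$, $c=(r,h)$ and $\gamma$ be given by 5.1. Redefine $h$ to be $1$ outside $\{h>1\}$, so that it is continuous on all of $Y$.

The map $c$ is proper from the manifold $\{1<h<\infty\}$ to $B\times(1,\infty)$. Thus for $j\ge3$ we obtain isotopies $\tau_j^u$ of $Y$, compactly supported in $\{j-1<h<j+2\}$, with
$$\tau_j^0=\mathrm{id},\qquad\tau_j^1\{h\ge j\}\subseteq\{h\ge j+1\},\qquad d(r\tau_j^u,r)<2^{-j}.$$

**Proposition 6.4.** *There is an isotopy $\zeta_\mu$, $1\le\mu\le2$, of $Y$, fixed on $B$ and outside $\{h>3\}$, such that $\zeta_1=\mathrm{id}$ and*
$$|h\zeta_\mu-\mu h|\le10\ \text{ on }Y\setminus B,\qquad d(r\zeta_\mu,r)\le2^{6-h}\ \text{ on }N.$$

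*Proof.* For an integer $m\ge4$, choose an integer $j\ge m$ with $j\le\mu m\le j+1$ and put
$$\theta_m=\tau_j^{\mu m-j}\,\tau_{j-1}^1\cdots\tau_m^1.$$
This depends continuously on $\mu$ and is the identity when $\mu=1$. It is supported in $\{m-1<h<\mu m+2\}$, carries $\{h\ge m\}$ into $\{h>\mu m-2\}$, and changes $r$ by at most $2^{1-m}$. On $Y\setminus B$ define
$$\zeta_\mu=\theta_4\,\theta_8\,\theta_{12}\cdots,$$
the factors of higher index acting first. Near any given point, all but finitely many of these act trivially.

Suppose $m\le h(x)<m+4$, where $m$ is a positive multiple of $4$. The factors beyond $\theta_{m+4}$ fix $x$. The point $\theta_{m+4}(x)$ has height in $[m,\mu(m+4)+2)$. Hence
$$\mu m-2<h(\theta_m\theta_{m+4}(x))<\mu(m+4)+2.$$
The remaining factors are supported below height $\mu(m-4)+2\le\mu m-2$, so $\zeta_\mu(x)=\theta_m\theta_{m+4}(x)$. Both estimates follow. If $h(x)<4$, only $\theta_4$ acts, the height stays below $10$, and the estimates again hold.

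The homeomorphism $\theta_4\cdots\theta_m$ agrees with $\zeta_\mu$ on $\{h<m\}$ and carries $\{h\ge m\}$ into $\{h>m-2\}$. So $\zeta_\mu$ is injective, and its image contains $\{h\le m-2\}$ for every such $m$. By the estimates it extends by the identity on $B$, continuously in $x$ and $\mu$. The extension is a continuous bijection which is the identity outside a compact set, and hence is a homeomorphism. ∎

Put $\zeta=\zeta_2$.

**Theorem 6.5.** *The limit $\hat h=\lim2^{-l}h\zeta^l$ exists uniformly on $Y\setminus B$, and*
$$|\hat h-h|\le10,\qquad\hat h\zeta=2\hat h.$$
*Set $\hat h=\infty$ on $B$ and $U=\{\hat h>0\}$. The limit $\hat r=\lim r\zeta^l$ exists uniformly on $\{\hat h\ge a\}$ for each $a>0$. The map $\hat c=(\hat r,\hat h)$ is a proper collapse on $U$, and its restriction to $U\setminus B$ is a MAF.*

*Proof.* By 6.4,
$$|2^{-l-1}h\zeta^{l+1}-2^{-l}h\zeta^l|\le10\cdot2^{-l-1}.$$
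This gives the first assertions, and shows that $\hat h:Y\to[0,\infty]$ is continuous. Outside $\{h>3\}$ we have $\hat h=0$. So each $\{\hat h\ge a\}$ with $a>0$ is a closed subset of $N$, hence compact. On this set $h\zeta^l\ge2^la-10$, and therefore
$$d(r\zeta^{l+1},r\zeta^l)\le2^{16-2^la}.$$
Thus $\hat r$ exists and is continuous, and $\hat c$ is a proper collapse.

Let $(f,F)$ be a lifting problem for $\hat c|U\setminus B$ with $Z$ compact, and choose $a>0$ so that all heights of $F$ exceed $2a$. Write $c_l=2^{-l}c\zeta^l$. Then $c_lf\to F_0$ uniformly, so there are homotopies $F^l$ starting at $c_lf$ and converging uniformly to $F$. For instance, embed $B\times(0,\infty)$ in Euclidean space and apply a neighborhood retraction to $F+c_lf-F_0$.

Fix $j\ge2$. For large $l$, the homotopy $2^lF^l$ lies in $B\times[j,\infty)$ and starts at $c\zeta^lf$. By 5.1(i) it has a $\delta_j$-solution $G^l$ starting at $\zeta^lf$. The homotopy $\tilde F^l=\zeta^{-l}G^l$ starts at $f$, and $c_l\tilde F^l$ is within $\delta_j$ of $F^l$ in position and within $2^{-l}\delta_j$ in height. For large $l$ it follows that $\tilde F^l$ lies in $\{a\le\hat h<\infty\}$, where $c_l\to\hat c$ uniformly. So $\tilde F^l$ is eventually a $2\delta_j$-solution of the original problem. Since $\delta_j\to0$, the map $\hat c|U\setminus B$ is a MAF. ∎

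*Proof of Theorem 2.1.* If $(X,B)$ is a manifold stratified pair, apply 6.5 with $Y=X$ and $L=\emptyset$, and then 3.1(ii). Conversely, if $B$ has an open neighborhood as in the statement, then $X$ is locally compact, Hausdorff and second countable, and 3.3 and 4.1(ii) apply. ∎

## 7. Proof of the higher classification

It remains to see that the limit of §6 absorbs a given family of MAFs. Part of each manifold escapes to height $0$ in the limit, so we need a criterion for the resulting family of manifolds to be a bundle.

**Theorem 7.1 (Kirby–Siebenmann [11, Essay II, §1]).** *Let $E\to\Delta^k$ be a topological submersion with manifold fibres $E_t$, and let $h:E\to\mathbb R$ be proper. Suppose that, for every $t$ and all integers $a\le b$, there is an isotopy of $E_t$ from the identity, with compact support in $\{a-1<h<b+1\}$, which carries $\{h<a\}$ onto a set containing $\{h\le b\}$. Then $E\to\Delta^k$ is a fibre bundle.*

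By 6.2, the hypothesis on $E_t$ holds whenever $h|E_t$ is the second coordinate of a MAF from an $n$-manifold to $B\times\mathbb R$.

**Data 7.2.** Let $(K,L)$ be an iterated barycentric subdivision of $(\Delta^k,\partial\Delta^k)$, $k\ge0$. Suppose given a commutative square of simplicial maps
$$\begin{array}{ccc}
L&\xrightarrow{\ p\ }&\operatorname{MAF}^n(B\times\mathbb R)\\
\big\downarrow&&\big\downarrow{\scriptstyle\Psi}\\
K&\xrightarrow{\ X\ }&\operatorname{SN}^n(B).
\end{array}$$
Thus the part $X_L$ of $X$ over $L$ is the teardrop of $p$. Write $c_t:X_t\to B\times(0,\infty]$, $t\in L$, for the slices of its collapse.

**Theorem 7.3.** *The square in 7.2 is homotopic, through commutative squares, to one which has a diagonal $K\to\operatorname{MAF}^n(B\times\mathbb R)$.*

*Proof.* The complex $K$ is collapsible, so by 4.4 there is a trivial neighborhood $Y\times K\subseteq X$. Apply §6 to $Y$ and the collapses $c_t|Y$, obtaining $\gamma$, $\zeta_\mu$, $U$ and $\hat c$. For $\lambda=2^l\mu$, with $l\ge0$ an integer and $1\le\mu\le2$, put $\zeta_\lambda=\zeta_\mu\zeta^l$. This is continuous in $\lambda\in[1,\infty)$. On each fibre $X_t\supseteq Y$, extend $\zeta_\lambda$ by the identity, $h$ by $1$, and $\hat h$ by $0$.

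Identify $\Delta^1$ with $[0,\infty]$, and let
$$W=\big(X\times[0,\infty)\big)\cup\big(U\times K\times[0,\infty]\big)\subseteq X\times[0,\infty].$$
This is an open neighborhood of the lower stratum in the constant homotopy. By 4.1(i) it defines a homotopy $K\times\Delta^1\to\operatorname{SN}^n(B)$ from $X$ to $U\times K$.

Let $W_L$ be the part of $W$ over $L\times[0,\infty]$. Let $\gamma_\lambda$, $0\le\lambda\le1$, be the linear isotopy of $(0,\infty)$ from the identity to $\gamma$. Define a f.p. function $P$ on $W_L$ by
$$P_{t,\lambda}=\begin{cases}\gamma_\lambda c_t,&0\le\lambda\le1,\\ \lambda^{-1}(\gamma c_t)\,\zeta_\lambda,&1\le\lambda<\infty,\\ \hat c,&\lambda=\infty.\end{cases}$$
Off $B$, every slice is a MAF. For $\lambda<\infty$ it differs from $p_t$ by homeomorphisms of the source and target, and for $\lambda=\infty$ this is 6.5.

*The function $P$ is continuous.* Only $\lambda=\infty$ is in question. Write $\gamma c_t=(r_t,h_t)$. By 5.1(ii), $|h_t-h|<1$ on $\{1<h<\infty\}$. Outside the neighborhood $\{h>1\}\times L$ of $B\times L$, the height $h_t$ is bounded, by the definition of the teardrop topology. So $|h_t-h|\le C$ on $X_L\setminus(B\times L)$ for some constant $C$. Since $\lambda\hat h=\mu\hat h\zeta^l$, we get
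$$|h_t\zeta_\lambda-\lambda\hat h|\le|h_t-h|\circ\zeta_\lambda+|h\zeta_\mu-\mu h|\circ\zeta^l+\mu\,|h-\hat h|\circ\zeta^l\le C+30.$$
Thus $\lambda^{-1}h_t\zeta_\lambda\to\hat h$ uniformly. The height of $P$ therefore extends by $0$ to a continuous function
$$H:X_L\times[0,\infty]\to[0,\infty],\qquad\text{with }W_L=\{H>0\}.$$

On $\{\hat h\ge a\}\times L$, with $a>0$, both $h\zeta^l$ and $h\zeta_\lambda$ tend uniformly to $\infty$. By 5.1(ii) and 6.4, the maps $r_t\zeta_\lambda$, $r\zeta_\lambda$ and $r\zeta^l$ become uniformly close there. The last converges uniformly to $\hat r$. So the position of $P$ is continuous as well.

*The map $P$ is proper.* For $a>0$ the set $\{H\ge a\}$ is closed in $X_L\times[0,\infty]$. Outside the compact set $N\times L$ the isotopy $\zeta_\lambda$ is the identity, so $H$ is at most the larger of the heights of $c_t$ and $\gamma c_t$. Both of these collapses are proper on $X_L$. Hence $\{H\ge a\}$ is compact. By 3.1(ii), $W_L$ is the teardrop of the restriction of $P$ to its top stratum.

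*The top stratum of $W_L$ is a bundle over each simplex of $L\times\Delta^1$.* It is an open subset of a pullback of the bundle on which $p$ is defined, so its projection is a submersion. The function $\log H$ is proper on it, and the slices of $P$ are MAFs. Theorem 7.1 applies.

We have shown that $P$ is a homotopy $L\times\Delta^1\to\operatorname{MAF}^n(B\times\mathbb R)$, starting at $p$, with $\Psi(P)=W_L$. It ends at the constant family $\hat c|U\setminus B$. This constant family extends over $K$, and the teardrop of the extension is $U\times K$, the end of $W$. It is the required diagonal. ∎

*Proof of Theorem 2.3.* The map $\Psi$ is defined by 4.3. By simplicial approximation [10], the squares in 7.2 represent all components of $\operatorname{SN}^n(B)$ when $k=0$, and all elements of the $k$th relative homotopy set of $|\Psi|$, at any basepoint, when $k\ge1$. By 7.3, $|\Psi|$ is a weak equivalence. It is therefore a homotopy equivalence, by Whitehead's theorem. ∎

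*Proof of Theorem 2.2.* The components of $\operatorname{MAF}^n(B\times\mathbb R)$ are the controlled homeomorphism classes [9]. The two ends of a $1$-simplex of $\operatorname{SN}^n(B)$ have the same germ, since the simplex has a trivial neighborhood. Conversely, by 4.1(i), the space $X\times[0,1)\cup O\times I$ joins a vertex $X$ to any open neighborhood $O$ of $B$ in $X$. So $\pi_0\operatorname{SN}^n(B)$ is the set of germs, and 2.2 is the assertion of 2.3 on $\pi_0$. ∎
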